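\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathfrak D}
\newcommand{\Z}{\mathfrak Z}
\newcommand{\F}{\mathfrak F}
\newcommand{\K}{\mathcal K}
\newcommand{\I}{\mathcal I}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A short proof of the far-field expansion of stationary viscous flow past a rotating and translating body}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deuring, Kra\v cmar and Ne\v casov\'a determined the leading terms of the velocity and of its gradient, with pointwise remainder estimates, for Leray solutions of the stationary Navier--Stokes system with Oseen and rotational terms. We give a short proof of their theorem. It rests on the observation that the square root of the usual wake weight is comparable to a function satisfying the triangle inequality. This reduces the anisotropic convolution estimates to one dyadic sum. Duhamel's formula in the whole space takes the place of the boundary integral representation.
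\end{abstract}

\section{Introduction}

Our subject is the behaviour for $|x|\to\infty$ of the velocity $u$ in the system
\begin{equation}\label{NS}
Lu+\tau(u\cdot\nabla)u+\nabla\pi=f,\qquad \dv u=0\qquad\text{in }\overline{\D}^c:=\R^3\setminus\overline{\D},
\end{equation}
where
\[
Lu:=-\Delta u+\tau\,\partial_1u-(\omega\times x)\cdot\nabla u+\omega\times u .
\]
Here $\D\subset\R^3$ is a bounded open set with $C^2$ boundary, $\tau>0$, and $\omega=\varrho e_1$ with $\varrho\ne0$. These are the normalized equations, in the frame of the body, for steady flow past a rigid body $\D$ that translates and spins about the $x_1$-axis. The force $f$ has compact support. A \emph{Leray solution} is a distributional solution $(u,\pi)$ of \eqref{NS} with
\[
u\in L^6(\overline{\D}^c)^3\cap W^{1,1}_{loc}(\overline{\D}^c)^3,\qquad
\nabla u\in L^2(\overline{\D}^c)^9,\qquad \pi\in L^2_{loc}(\overline{\D}^c).
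\]

The decay of Leray solutions was found by Babenko \cite{B} for $\omega=0$. For $\omega\neq0$, the work of Galdi and Kyed \cite{GK} and of Deuring, Kra\v cmar and Ne\v casov\'a \cite{DKNdecay} shows that
\begin{equation}\label{known}
|\partial^\alpha u(x)|=O\bigl((|x|\,s_\tau(x))^{-1-|\alpha|/2}\bigr)\quad(|\alpha|\le1),\qquad
s_\tau(x):=1+\tau(|x|-x_1).
\end{equation}
Kyed \cite{K} identified the leading term and estimated the remainder in Lebesgue spaces. Starting from \eqref{known}, Deuring, Kra\v cmar and Ne\v casov\'a \cite[Theorem 3.1]{DKN} then proved that
\begin{equation}\label{intro}
\begin{gathered}
u(x)=\Z(x,0)\beta+\Bigl(\int_{\partial\D}u\cdot n\,do\Bigr)\frac{x}{4\pi|x|^3}+\F(x),\\
|\partial^\alpha\F(x)|=O\bigl((|x|\,s_\tau(x))^{-3/2-|\alpha|/2}\ln(2+|x|)\bigr)\quad(|\alpha|\le1),
\end{gathered}
\end{equation}
where $\beta\in\R^3$ and $\Z$ is the fundamental solution of Guenther and Thomann \cite{GT}. In \cite{DKNoseen} they showed that only $\beta_1$ matters. Related expansions for time-periodic flows without rotation are due to Eiter \cite{E} and to Eiter and Silvestre \cite{ES}.

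All these pointwise remainder estimates depend on the convolution inequalities of Kra\v cmar, Novotn\'y and Pokorn\'y \cite{KNP}, which are obtained by dividing $\R^3$ into sixteen regions. The proof in \cite{DKN} also needs a boundary integral representation and a series of estimates of $\Z$ and its derivatives, all from earlier papers.

Our proof of \eqref{intro} uses none of these. It differs from \cite{DKN} in three ways.
\begin{enumerate}
\item We replace $(1+|x|s_\tau(x))^{1/2}$ by the equivalent weight
\[
\sigma(x)=1+\inf_{t\ge0}\bigl(|x-\tau te_1|+\sqrt t\,\bigr).
\]
It is subadditive, and the set $\{\sigma<r\}$ has volume $O(r^4)$. Convolutions of its powers can therefore be estimated like those of $1+|x|$ in $\R^4$.
\item We extend $u$ smoothly to $\R^3$, without correcting the divergence, and apply Duhamel's formula. The flux term in \eqref{intro} comes from the divergence of the extension.
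\item We split the nonlinear term at time $t=1$, instead of cutting out a ball around $x$. Then $u$ and $\nabla u$ are treated together, and no singular kernel is differentiated.
\end{enumerate}

Several ingredients are borrowed. Passing to a time-dependent problem in the whole space is the method of \cite{GK,K}. The substitution $y=e^{t\Omega}z$, and the idea of leaving the derivative on $u$ near the singularity of the kernel, are taken from \cite{DKN}. The lower bound for $\sigma$ is essentially an inequality of Deuring, see \cite[Lemma 2.2]{DKNoseen}. We have not seen the triangle inequality for $\sigma$ used before.

Section 2 collects the auxiliary results, and Section 3 contains the theorem and its proof. As in \cite{DKN}, the decay of $u$ is the starting point. The part of \eqref{known} that we need is reproved in the appendix with the same tools, so that the paper relies only on textbook results. A reader who accepts \eqref{known} can skip the appendix.

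\section{Notation and preliminaries}

We write $B_r$ for the open ball of radius $r$ about $0$, and $n$ for the outward unit normal of $\D$ or of a ball. The skew-symmetric matrix $\Omega$ is defined by $\Omega x=\omega\times x$. Thus $e^{t\Omega}$ is a rotation about the $x_1$-axis, and $\Omega$ maps $e_1^\perp$ onto itself. We put $(\nabla u)_{kl}=\partial_lu_k$ and take the divergence of a matrix row by row. The letter $C$ denotes constants that may change from line to line.

For $x\in\R^3$ and $t>0$ let
\[
K(x,t)=(4\pi t)^{-3/2}e^{-|x|^2/(4t)},\qquad
\Phi(x,t)=\int_t^\infty K(x,t')\,dt',\qquad T=K I+\nabla^2\Phi ,
\]
and let $E_4(x)=x/(4\pi|x|^3)$. The matrix $T$ is the fundamental solution of the time-dependent Stokes system. Since $\int_0^\infty K\,dt=(4\pi|x|)^{-1}$, we have $\nabla\Phi=-K*E_4$. Moreover $-\Delta\Phi=K$, $\partial_tT=\Delta T$, and $Tc=\curl\curl(\Phi c)$ for $c\in\R^3$. Integrating the bound $|\nabla^kK|\le C_k(|x|+\sqrt t)^{-3-k}$ in time gives
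\begin{equation}\label{Phi}
|\nabla^k\Phi(x,t)|\le C_k(|x|+\sqrt t)^{-1-k},\qquad
|\nabla^kT(x,t)|\le C_k(|x|+\sqrt t)^{-3-k}.
\end{equation}
The Guenther--Thomann fundamental solution is $\Z(x,y)=\int_0^\infty\Gamma(x,y,t)\,dt$, where
\begin{equation}\label{Gamma}
\Gamma(x,y,t):=T(x-\tau te_1-e^{-t\Omega}y,\,t)\,e^{-t\Omega}
=e^{-t\Omega}\,T(e^{t\Omega}x-\tau te_1-y,\,t).
\end{equation}
The second equality holds because $\Phi$ is radial.\footnote{In \cite{DKN}, $T$ is written as $K\,[\,I-N-{}_1F_1(1,\frac52,\frac{|x|^2}{4t})(I/3-N)]$ with $N=x\otimes x/|x|^2$. The two forms agree \cite[(3.9)]{GT}. Indeed, with $J=\int_t^\infty K(x,t')\,dt'/(2t')$ we have $\nabla^2\Phi=-JI+\mu N$ for a scalar $\mu$, and taking traces gives $\mu=3J-K$. Putting $\theta=t/t'$ in Euler's integral ${}_1F_1(1,\frac52,r)=\frac32\int_0^1e^{r(1-\theta)}\theta^{1/2}d\theta$ gives $K\,{}_1F_1=3J$.}
Put
\[
\delta(x,t):=|x-\tau te_1|+\sqrt t,\qquad \sigma(x):=1+\inf_{t\ge0}\delta(x,t).
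\]
By \eqref{Phi}, for $|\alpha|,|\gamma|\le1$,
\begin{equation}\label{kernel}
|\partial_x^\alpha\partial_y^\gamma\Gamma(x,y,t)|\le C\,\delta(x-z,t)^{-3-|\alpha|-|\gamma|},\qquad\text{where } y=e^{t\Omega}z .
\end{equation}

\begin{lem}\label{weight}
The weight $\sigma$ is invariant under the rotations $e^{t\Omega}$, and $1\le\sigma(x)\le1+|x|$. Moreover:
\begin{itemize}
\item[(a)] $\sigma(x+y)\le\sigma(x)+\delta(y,t)$ for all $t\ge0$; in particular $\sigma(x+y)\le\sigma(x)+\sigma(y)$;
\item[(b)] $C^{-1}\sigma(x)^2\le1+|x|\,s_\tau(x)\le C\sigma(x)^2$;
\item[(c)] the set $\{\sigma<r\}$ has measure at most $Cr^4$, for all $r>0$;
\item[(d)] $\int_0^\infty(1+\delta(x,t))^{-m}\,dt\le C_m\,\sigma(x)^{1-m}$ for $m>1$.
\end{itemize}
\end{lem}

\noindent{\bf Proof:}
The first statements are clear, and (a) follows from the inequality $\delta(x+y,t'+t)\le\delta(x,t')+\delta(y,t)$.

For (b), note that $\delta(x,t)^2$ is comparable to
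\[
|x-\tau te_1|^2+t=(|x|-\tau t)^2+t\,(2s_\tau(x)-1).
\]
At $t=|x|/\tau$ this is at most $2|x|s_\tau(x)/\tau$. If $\tau t\ge|x|/2$, it is at least $|x|s_\tau(x)/(2\tau)$. If $\tau t<|x|/2$, it is at least $|x|^2/4$, while $|x|s_\tau(x)\le C(1+|x|^2)$.

The set in (c) is empty for $r\le1$, and it always lies in the box $(-r,r+\tau r^2)\times(-r,r)^2$.

For (d), integrate the inequality $1+\delta(x,t)\ge\frac12(\sigma(x)+|x_1-\tau t|)$, raised to the power $-m$, over $t$. \hfill$\Box$

\begin{lem}\label{conv}
For $\nu\in\{3,4\}$ and $x\in\R^3$,
\[
(\sigma^{-\nu}*\sigma^{-4})(x)\le C\,\sigma(x)^{-\nu}\ln(1+\sigma(x)).
\]
\end{lem}

\noindent{\bf Proof:}
Put $r=\sigma(x)$. Given $z$, let $a$ be the smaller and $b$ the larger of $\sigma(z)$ and $\sigma(x-z)$. The triangle inequality gives $a+r\le3b$. Since $\nu\le4$,
\[
\sigma(x-z)^{-\nu}\sigma(z)^{-4}\le a^{-4}b^{-\nu}\le3^\nu a^{-4}(a+r)^{-\nu}.
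\]
We add the two possibilities for $a$ and apply Lemma \ref{weight}(c) to the shells $\{2^j\le\sigma<2^{j+1}\}$. This bounds the convolution by
\[
2\cdot3^\nu\int_{\R^3}\sigma^{-4}(\sigma+r)^{-\nu}\,dz\le C\sum_{j\ge0}(2^j+r)^{-\nu}\le Cr^{-\nu}\ln(1+r).\tag*{$\Box$}
\]

Now let $(u,\pi)$ be a Leray solution with $\overline\D\cup\supp f\subset B_{S_1}$. Then $u$ and $\pi$ are smooth in $\overline{B_{S_1}}^c$. This is the usual bootstrap with interior regularity for the Stokes system \cite[Theorem IV.4.1]{G}: for $1<q<\infty$, a weak solution with $\nabla u\in L^q_{loc}$ and right-hand side in $W^{k,q}_{loc}$ has $u\in W^{k+2,q}_{loc}$ and $\pi\in W^{k+1,q}_{loc}$. One starts from $(u\cdot\nabla)u\in L^{3/2}$.

We need only the following weak form of \eqref{known}.

\begin{theo}[see {\cite[Theorem 1.1]{DKNdecay}}]\label{decay}
Let $f\in L^p(\overline\D^c)^3$ for some $p\in(1,\infty)$, let $\overline\D\cup\supp f\subset B_{S_1}$, and let $(u,\pi)$ be a Leray solution. Then for every $R>S_1$,
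\[
D_R:=\sup_{|x|\ge R}\sigma(x)^2\bigl(|u(x)|+|\nabla u(x)|\bigr)<\infty .
\]
\end{theo}

By Lemma \ref{weight}(b), $D_R$ is at most $C(\tau,R)$ times the constant in \eqref{known} on $B_R^c$, which is called $D$ in \cite{DKN}. A proof of Theorem \ref{decay} is given in the appendix.

Our last tool is Duhamel's formula.

\begin{lem}\label{rep}
Let $v$ be a smooth vector field in $L^6(\R^3)^3$ and let $Q\in C^\infty(\R^3)$. Suppose that $h:=\dv v$ has compact support and that $F:=Lv+\nabla Q\in L^{3/2}(\R^3)^3$. Then for $x\in\R^3$ and $|\alpha|\le1$,
\begin{equation}\label{duhamel}
\partial^\alpha v(x)=\partial^\alpha(E_4*h)(x)+\int_0^\infty\!\!\int_{\R^3}\partial_x^\alpha\Gamma(x,y,t)\,F(y)\,dy\,dt,
\end{equation}
where the integral in $t$ is understood as an improper integral.
\end{lem}

\noindent{\bf Proof:}
Fix $x,c\in\R^3$ and put $\varphi(y,t)=\Gamma(x,y,t)^{\top}c$. The first form of \eqref{Gamma} and the chain rule give
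\[
\partial_t\varphi=\Delta\varphi+(\tau e_1-\Omega y)\cdot\nabla\varphi+\Omega\varphi=-L^*\varphi,
\]
where $L^*$ is the formal adjoint of $L$. By the second form and \eqref{Phi}, for fixed $t$ we have $\varphi=\curl A$ with $\nabla^kA=O(|y|^{-2-k})$.

Take $\eta\in C_0^\infty(\R^3)$ equal to $1$ near $0$, and put $\varphi_r=\curl(\eta(y/r)A)$. This field is solenoidal and has compact support, so $\int v\cdot L^*\varphi_r=\int F\cdot\varphi_r$. Uniformly in $r\ge1$, both $|\varphi_r|$ and $|L^*\varphi_r|$ are bounded by a multiple of $(1+|y|)^{-3}\in L^{6/5}\cap L^3$. Letting $r\to\infty$ gives $\int v\cdot L^*\varphi=\int F\cdot\varphi$. Hence
\begin{equation}\label{ode}
M(x,t):=\int_{\R^3}\Gamma(x,y,t)\,v(y)\,dy\quad\text{satisfies}\quad
\partial_tM(x,t)=-\int_{\R^3}\Gamma(x,y,t)\,F(y)\,dy .
\end{equation}
For $t>0$, \eqref{Phi} justifies this differentiation under the integral sign, as well as differentiation in $x$.

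Next, integration by parts gives
\[
T*v=K*v+\nabla\Phi*h=K*w,\qquad w:=v-E_4*h\in C^\infty\cap L^6 .
\]
Thus $M(x,t)=e^{-t\Omega}\,(K(\cdot,t)*w)(e^{t\Omega}x-\tau te_1)$. It follows that $\partial_x^\alpha M(x,t)\to\partial^\alpha w(x)$ as $t\to0$. Also $\partial_x^\alpha M(x,t)\to0$ as $t\to\infty$, because the $L^{6/5}$ norms of $K(\cdot,t)$ and $\nabla K(\cdot,t)$ tend to $0$. Applying $\partial_x^\alpha$ to \eqref{ode} and integrating in $t$ proves \eqref{duhamel}. \hfill$\Box$

\section{The leading term and the remainder}

Define the momentum flux
\[
\Sigma(u,\pi):=-\nabla u+\pi I+u\otimes(\tau e_1-\Omega y+\tau u).
\]
For any smooth pair $(v,Q)$ we have
\begin{equation}\label{divform}
Lv+\tau\dv(v\otimes v)+\nabla Q=\dv\Sigma(v,Q)+\Omega v .
\end{equation}
The first component of $\Omega v$ vanishes. So for a Leray solution with $\overline\D\cup\supp f\subset B_{S_1}$, the number
\begin{equation}\label{beta}
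\beta_1:=e_1\cdot\int_{\partial B_r}\Sigma(u,\pi)\,n\,do
\end{equation}
does not depend on $r>S_1$.

The following theorem contains \cite[Theorem 3.1]{DKN}. The assumptions made there on $u|\partial\D$ and on $\pi$ near $\partial\D$ are not needed.

\begin{theo}\label{main}
Let $p\in(1,\infty)$, $f\in L^p(\overline\D^c)^3$ and $\overline\D\cup\supp f\subset B_{S_1}$. Let $(u,\pi)$ be a Leray solution of \eqref{NS}. Define $\beta_1$ by \eqref{beta}, choose any $\beta_2,\beta_3\in\R$, and put $\beta=(\beta_1,\beta_2,\beta_3)$. Then there is $\F\in C^1(\overline{B_{S_1}}^c)^3$ such that, for $|x|>S_1$ and $|\alpha|\le1$,
\begin{equation}\label{expansion}
\partial^\alpha u(x)=\partial_x^\alpha\Z(x,0)\,\beta+\Bigl(\int_{\partial\D}u\cdot n\,do\Bigr)\partial^\alpha E_4(x)+\partial^\alpha\F(x).
\end{equation}
For every $S>S_1$ and $|x|\ge S$,
\begin{equation}\label{remainder}
|\partial^\alpha\F(x)|\le C\,(|x|\,s_\tau(x))^{-3/2-|\alpha|/2}\ln(2+|x|).
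\end{equation}
With $R=(S_1+S)/2$, the constant $C$ depends only on $\tau$, $\varrho$, $S_1$, $S$, $\beta_2$, $\beta_3$, $D_R$ and $\|\pi\|_{L^1(B_S\setminus B_R)}$.
\end{theo}

\noindent{\bf Proof:}
Define $\F$ by \eqref{expansion} with $\alpha=0$. Fix $S>S_1$ and put $R'=(R+S)/2$. We argue in four steps.

\medskip\noindent{\bf 1. Extension to the whole space.}
Choose $\chi\in C^\infty(\R^3)$ with $\chi=0$ in $B_R$ and $\chi=1$ outside $B_{R'}$, and $\phi\in C_0^\infty(B_R)$ with $\int\phi=1$. For a vector $b\in e_1^\perp$, put
\begin{equation}\label{ext}
v=\chi u+\phi b,\quad Q=\chi\pi,\quad h=\dv v,\quad g=Lv+\tau\dv(v\otimes v)+\nabla Q .
\end{equation}
These functions are smooth, and $g$ and $h$ vanish outside $B_{R'}$. The divergence theorem and \eqref{divform} give
\begin{gather}
\int_{\R^3}h\,dy=\int_{\partial B_S}u\cdot n\,do=\int_{\partial\D}u\cdot n\,do,\label{flux}\\
\int_{\R^3}g\,dy=\int_{\partial B_S}\Sigma(u,\pi)\,n\,do+\Omega\int_{B_S}\chi u\,dy+\Omega b .\notag
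\end{gather}
The first component of the last expression is $\beta_1$. Since $\Omega$ is invertible on $e_1^\perp$, we can choose $b$ so that $\int g\,dy=\beta$, and then $|b|\le C$.

The terms $\nabla^2u$ and $\nabla\pi$ enter $g$ only through $\chi(-\Delta u+\nabla\pi)$, which \eqref{NS} expresses in terms of $u$ and $\nabla u$. With $G:=v\otimes v$, Theorem \ref{decay} therefore gives
\begin{equation}\label{data}
\|g\|_1+\|h\|_1\le C,\qquad |G|+|\dv G|\le C\sigma^{-4}.
\end{equation}

\medskip\noindent{\bf 2. A formula for the remainder.}
Let $|x|\ge S$, $|z|\le R'$ and $t>0$. We have
\[
S-R'\le|x-z|\le\delta(x-z,t)+\tau\,\delta(x-z,t)^2,
\]
so $\delta(x-z,t)$ is bounded below by a positive constant. Consequently
\begin{equation}\label{far}
1+\delta(x,t)\le1+R'+\delta(x-z,t)\le C\,\delta(x-z,t).
\end{equation}
In particular, \eqref{kernel} gives $|\partial_x^\alpha\Gamma(x,0,t)|\le C(1+t)^{-3/2}$, so $\Z(x,0)$ may be differentiated under the integral sign. Since $S>S_1$ is arbitrary, $\F\in C^1(\overline{B_{S_1}}^c)^3$ and \eqref{expansion} holds.

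Apply Lemma \ref{rep} with $F=g-\tau\dv G$ and subtract the leading term. For $|x|\ge S$ we obtain $\partial^\alpha\F(x)=\I_1+\I_2-\tau\I_3-\tau\I_4$, where
\begin{align*}
\I_1&=\int_{B_{R'}}\bigl[\partial^\alpha E_4(x-y)-\partial^\alpha E_4(x)\bigr]h(y)\,dy,\\
\I_2&=\int_0^\infty\!\!\int_{B_{R'}}\bigl[\partial_x^\alpha\Gamma(x,y,t)-\partial_x^\alpha\Gamma(x,0,t)\bigr]g(y)\,dy\,dt,\\
\I_3+\I_4&=\Bigl(\int_0^1+\int_1^\infty\Bigr)\int_{\R^3}\partial_x^\alpha\Gamma(x,y,t)\,\dv G(y)\,dy\,dt .
\end{align*}
Put $\nu=3+|\alpha|$. By Lemma \ref{weight}(b) and $\sigma(x)\le1+|x|$, it suffices to bound each $\I_j$ by $C\sigma(x)^{-\nu}\ln(1+\sigma(x))$.

\medskip\noindent{\bf 3. The terms with compact support.}
The mean value theorem gives $|\I_1|\le C|x|^{-\nu}\le C\sigma(x)^{-\nu}$. Together with \eqref{kernel}, \eqref{far} and Lemma \ref{weight}(d), it also gives
\[
|\I_2|\le C\int_0^\infty(1+\delta(x,t))^{-\nu-1}\,dt\le C\sigma(x)^{-\nu}.
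\]

\medskip\noindent{\bf 4. The nonlinear term.}
In $\I_4$ we integrate by parts in $y$ and substitute $y=e^{t\Omega}z$, which leaves $\sigma$ unchanged. Since $\delta\ge1$ for $t\ge1$, \eqref{kernel}, \eqref{data} and Lemma \ref{weight}(d) yield
\[
|\I_4|\le C\int_{\R^3}\sigma(z)^{-4}\int_1^\infty\delta(x-z,t)^{-\nu-1}\,dt\,dz\le C\,(\sigma^{-\nu}*\sigma^{-4})(x).
\]
In $\I_3$ we make the same substitution but do not integrate by parts:
\[
|\I_3|\le C\int_0^1\!\!\int_{\R^3}\delta(x-z,t)^{-\nu}\sigma(z)^{-4}\,dz\,dt .
\]
Write $\delta=\delta(x-z,t)$. Where $\delta\ge1$ we have $\sigma(x-z)\le2\delta$, so this region contributes at most $C(\sigma^{-\nu}*\sigma^{-4})(x)$. Where $\delta<1$, Lemma \ref{weight}(a) gives $\sigma(x)\le2\sigma(z)$, so this region contributes at most
\[
C\sigma(x)^{-4}\int_0^1\!\!\int_{\R^3}\delta^{-4}\,dz\,dt=C\sigma(x)^{-4}\int_0^1t^{-1/2}\,dt\le C\sigma(x)^{-\nu}.
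\]
Lemma \ref{conv} now completes the proof. \hfill$\Box$

\begin{remark}
If $u$ and $\pi$ are regular up to $\partial\D$, as they are in \cite{DKN}, the divergence theorem shows that
\[
\int_{\overline\D^c}f\,dy+\int_{\partial\D}\Sigma(u,\pi)\,n\,do
\]
has first component $\beta_1$. This vector is therefore an admissible choice of $\beta$. It is the one used in \cite{DKN}, where the normal in the quadratic term $\beta^{(II)}$ is to be read as pointing into $\D$.
\end{remark}

We also recover \cite[Corollary 3.2]{DKN} and the expansion of \cite{DKNoseen}.

\begin{cor}
Theorem \ref{main} holds for every bounded open set $\D$, if the flux is taken through a sphere enclosing $\overline\D$. Moreover, $\Z(x,0)\beta$ may be replaced by $\beta_1$ times the first column of the stationary Oseen tensor.
\end{cor}

\noindent{\bf Proof:}
The boundary of $\D$ was used only in the last equality of \eqref{flux}. For the second statement take $\beta_2=\beta_3=0$, and note that $\Z(x,0)e_1=\int_0^\infty T(x-\tau te_1,t)e_1\,dt$ is that column \cite[Section 4]{DKNoseen}. \hfill$\Box$

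\appendix
\section{Proof of Theorem \ref{decay}}

The idea is to absorb the nonlinear term outside a large ball. Step 2 below is Galdi's argument for Babenko's theorem \cite[Section X.6]{G}, and \eqref{K3} corresponds to an $L^q$-estimate from \cite{GKq}. Contraction arguments in weighted norms outside a large ball, like step 3, were used for the vorticity in \cite{DG,EG}.

Define $v,Q,g,h$ by \eqref{ext} with $b=0$ and any $S>S_1$. This requires only the smoothness of $u$ and $\pi$. Then $v\in L^6$ and $\nabla v\in L^2$, so Lemma \ref{rep} applies. It suffices to prove that
\[
W:=|v|+|\nabla v|\le C\sigma^{-2}.
\]
In this appendix, constants may depend on the solution. By Lemma \ref{weight}(c), $\sigma^{-1}$ lies in weak $L^4$ and in $L^r$ for all $r>4$.

\medskip\noindent{\bf 1. Three positive operators.}
For $m\in\{2,3,4\}$ and measurable $w\ge0$, put
\[
\K_mw(x)=\int_0^\infty\!\!\int_{\R^3}\delta(x-z,t)^{-m}\,w(e^{t\Omega}z)\,dz\,dt .
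\]
Let $P$ be the period of $e^{t\Omega}$ and put $\bar w(z)=\int_0^Pw(e^{t\Omega}z)\,dt$, so that $\|\bar w\|_q\le P\|w\|_q$. If $t\ge1$ and $t\le t'\le t+P$, then $1+\delta(\cdot,t')\le C\delta(\cdot,t)$. Hence
\[
\delta(\cdot,t)^{-m}\le C\int_t^{t+P}(1+\delta(\cdot,t'))^{-m}\,dt'\qquad(t\ge1).
\]
By Fubini's theorem and Lemma \ref{weight}(d), the part of $\K_mw$ with $t\ge1$ is at most $C\,\sigma^{1-m}*\bar w$. For the part with $t\le1$ we use
\[
\|\delta(\cdot,t)^{-m}\|_\kappa=Ct^{(3/\kappa-m)/2}\qquad(m\kappa>3).
\]
Young's inequality, applied to the two parts, gives
\begin{align}
\|\K_3w\|_r&\le C_r\|w\|_q &&(1/q=1/r+1/2,\ \ 2<r<\infty),\label{K3}\\
\|\K_4w\|_r&\le C\|w\|_q &&(1/q=1/r+2/7,\ \ 2\le r\le\infty),\label{K4}\\
\|\K_2w\|_\infty&\le C(\|w\|_2+\|w\|_{5/4}).\label{K2}
\end{align}
For $t\le1$ we have taken $\kappa=2,\,7/5,\,2$, respectively, which produces the integrable factors $t^{-3/4}$, $t^{-13/14}$, $t^{-1/4}$. For $t\ge1$ we have used that $\sigma^{-2}$ is in weak $L^2$ (with the weak Young inequality), that $\sigma^{-3}\in L^{7/5}$, and that $\sigma^{-1}\in L^5$.

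If $w$ is bounded and has compact support, then
\begin{equation}\label{Kc}
\K_3w+\K_4w\le C_w\,\sigma^{-2}.
\end{equation}
Indeed, the parts with $t\le1$ are bounded and $O(|x|^{-3})$. The parts with $t\ge1$ are at most $C\sigma^{-2}*\bar w$, which is at most $C_w\sigma^{-2}$ by Lemma \ref{weight}(a).

\medskip\noindent{\bf 2. Integrability of $v$.}
Let $\mathbf 1_\lambda$ be the indicator function of $B_\lambda^c$. Formula \eqref{duhamel}, with \eqref{kernel} and \eqref{Kc}, gives
\[
|v|\le C_\lambda\sigma^{-2}+\mathcal A|v|,\qquad \mathcal Aw:=C\,\K_3(\mathbf 1_\lambda|\nabla v|\,w),
\]
where $C$ does not depend on $\lambda$. By \eqref{K3} and H\"older's inequality, the norms of $\mathcal A$ on $L^{5/2}$ and $L^6$ are at most $C\|\mathbf 1_\lambda\nabla v\|_2$. Choose $\lambda$ so that this is at most $1/2$. Iteration gives
\[
|v|\le C_\lambda\sum_{j<k}\mathcal A^j(\sigma^{-2})+\mathcal A^k|v| .
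\]
As $k\to\infty$, the sum converges in $L^{5/2}$ and the last term tends to $0$ in $L^6$. Hence $v\in L^{5/2}\cap L^6$.

\medskip\noindent{\bf 3. The pointwise bound.}
Use \eqref{duhamel} for $|\alpha|\le1$, and integrate the nonlinear term by parts in $y$ when $\alpha=0$. In the same way as before we find, for every $\lambda>0$,
\[
W\le C_\lambda\sigma^{-2}+\mathcal BW,\qquad \mathcal Bw:=C\,\K_4(\mathbf 1_\lambda|v|\,w).
\]
By \eqref{K4}, the norms of $\mathcal B$ on $L^2$ and $L^6$ are at most $C\|\mathbf 1_\lambda v\|_{7/2}$. Lemma \ref{weight}(a) gives $\sigma(x)^2\le2\sigma(z)^2+2\delta(x-z,t)^2$, and therefore
\[
\sigma^2\,\mathcal B(\sigma^{-2})\le C\,\K_4(\mathbf 1_\lambda|v|)+C\,\K_2(\mathbf 1_\lambda|v|\,\sigma^{-2}).
\]
By step 2, $v\in L^{7/2}$ and $|v|\sigma^{-2}\in L^{5/4}\cap L^2$. So \eqref{K4} and \eqref{K2} show that the right-hand side tends to $0$ uniformly as $\lambda\to\infty$.

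Fix $\lambda$ so large that $\mathcal B(\sigma^{-2})\le\frac12\sigma^{-2}$ and that $\mathcal B$ has norm at most $1/2$ on $L^2$ and $L^6$. Iteration gives $W\le2C_\lambda\sigma^{-2}+\mathcal B^kW$. Since $W\in L^6+L^2$, the last term tends to $0$ almost everywhere along a subsequence. As $W$ and $\sigma$ are continuous, $W\le2C_\lambda\sigma^{-2}$ everywhere. \hfill$\Box$

\end{document}
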